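\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\infl}{infl}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
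\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ntn}[equation]{Notation}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\newtheorem{recollection}[equation]{Recollection}

\title{On symmetric powers and the quadratic Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Euler characteristic of a variety has a refinement with values in the Grothendieck--Witt ring of the ground field. Pajwani and P\'al predicted a formula for its values on symmetric powers. We prove their formula for all quasi-projective varieties over all fields of characteristic different from $2$. We regard the cartesian powers of a variety as norms in genuine equivariant motivic spectra, and show by isotropy separation that the relevant equivariant information reduces to one cyclic trace for each power of two. No resolution of singularities is assumed in positive characteristic. As an application we obtain a quadratic G\"ottsche formula.
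\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}\label{subsection:motivation}
The Euler characteristic of a finite complex $X$ determines those of its symmetric powers, by Macdonald's formula $\sum_n e(\Sym^nX)t^n=(1-t)^{-e(X)}$ \cite{Mac62}. For a variety $X$ over a field $k$ there is a finer invariant, the compactly supported $\A^1$-Euler characteristic $\chi_c(X)$, which is a virtual quadratic form over $k$ \cite{Hoy14,LR20,LPS24}. Its rank is the usual Euler characteristic, and over $\mathbb R$ its signature is the Euler characteristic with compact supports of the real points. One would like a Macdonald formula for the series
\[
\zeta_X(t)=\sum_{n\geq0}\chi_c(\Sym^nX)\,t^n .
\]

Pajwani and P\'al \cite{PP23} found the only possible candidate and verified it in dimension zero. The conjecture that it holds in general has been proved for \'etale linear varieties by Pajwani--Rohrbach--Viergever \cite{PRV24} and for curves by Br\"oring--Viergever \cite{BV24}. Br\"oring \cite{Bro26} treated $\Sym^2$ and $\Sym^3$ in characteristic zero, and for smooth projective varieties when the characteristic exceeds the exponent. Bejleri--McKean \cite{BM24} studied the problem by way of the kernel of $\chi_c$. These are the closest results known to us.

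There are two difficulties. First, $\Sym^nX$ is usually singular, so its invariant cannot be read off from Poincar\'e duality. Second, passing to the smooth strata does not help directly, because $\chi_c$ is not multiplicative in finite \'etale covers of open varieties. In positive characteristic these covers may be wildly ramified at infinity, and smooth compactifications are not known to exist.

Our use of norms and isotropy separation is suggested by Yang's work on normed $\mathbb E_\infty$-rings \cite{Yan23}. Yang reduces the infinite coherence data of a genuinely commutative $C_p$-ring spectrum to an $\mathbb E_\infty$-algebra and one cyclic norm map. The method is to compute the genuine free algebra by isotropy separation, using the fact that the geometric fixed points of a norm return the original object. Now $\coprod_n\Sym^nX$ is also a free commutative object, and $X^n$ is a norm whose fixed loci are smaller norms. We carry out a loosely analogous reduction for traces. It leaves only cyclic data, which turn out to be computable.

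\subsection{Main result}
Let $k$ be a field of characteristic different from $2$. For $q\in\GW(k)$ let $\sigma_t(q)=\lambda_{-t}(q)^{-1}$, so that $\sigma_t$ takes sums to products and $\sigma_t\qf a=(1-\qf a t)^{-1}$. The series of Pajwani--P\'al can be written
\begin{equation}\label{eq:Z}
Z_q(t)=\sigma_t(q)\cdot\Bigl(1+(\qf2-1)(q-\rk q)\,\frac{t^2}{1-t^2}\Bigr).
\end{equation}

\begin{theorem}[Theorem \ref{thm:main}]
For every quasi-projective variety $X$ over $k$ we have $\zeta_X(t)=Z_{\chi_c(X)}(t)$.
\end{theorem}

The main step is a product formula. For $X$ smooth, take the trace of the cyclic shift on $X^{2^j}$ in genuine $C_{2^j}$-equivariant motivic spectra. The non-free locus contributes the corresponding trace for $X^{2^{j-1}}$. The remainder is the class of a virtual finite \'etale scheme with free action, and we let $b_j(X)$ be the trace form of its quotient (Definition \ref{defn:b}). Put $b_0(X)=\chi_c(X)$.

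\begin{theorem}[Theorem \ref{thm:product}]
If $k$ is infinite and perfect and $X$ is smooth, then
\[
\zeta_X(t)=\prod_{j\geq0}Z_{b_j(X)}\bigl(t^{2^j}\bigr).
\]
\end{theorem}

We then show that $b_j(X)=0$ for $j\geq1$. In characteristic $p$ this holds because each cyclic trace extends to arbitrarily large cyclic $2$-groups, whose faithful characters are not self-dual over $\mathbb F_p$. In characteristic zero it follows from a Lefschetz formula.

\subsection{Applications \& Examples}
Many generating series in the Grothendieck ring of varieties are expressed through its power structure. Theorem \ref{thm:main} turns each such expression into an identity of quadratic forms.

\begin{cor}[Corollary \ref{cor:power}]
The homomorphism $\chi_c$ respects power structures, and $\zeta_X(t)$ is a rational function.
\end{cor}

\begin{cor}[Corollary \ref{cor:gottsche}]
For a smooth surface $S$ over a field of characteristic zero,
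\[
\sum_{n\geq0}\chi_c(\Hilb^nS)\,t^n=\prod_{m\geq1}Z_{\qf{-1}^{m-1}\chi_c(S)}(t^m).
\]
\end{cor}

\subsection{Outline}
In \S\ref{section:background} we state the results we use about quadratic forms and equivariant motivic spectra. In \S\ref{section:cyclic} we define cyclic traces. In \S\ref{subsection:comparison} we show that they determine the Euler characteristics of configuration spaces. In \S\ref{subsection:model} we realize them by finite \'etale schemes with an automorphism, which gives the product formula. We finish the proof in \S\ref{subsection:proof} and give the applications in \S\ref{section:applications}.

\subsection{Background, Notation, \& Conventions}
We assume familiarity with stable motivic homotopy theory and the six operations. Varieties are quasi-projective and need not be connected. We write $Y_+$ for the suspension spectrum $\Sigma^\infty_+Y$.

From now on $\GW(k)$ and all motivic categories are localized at the prime $2$. No information is lost, since the Grothendieck--Witt ring has no odd torsion. The ring $\GW(k)$ embeds in the Grothendieck--Witt ring of the perfection of $k(s)$, and both sides of Theorem \ref{thm:main} commute with field extension. We therefore assume in \S\S\ref{section:background}--\ref{section:comparison} that $k$ is infinite and perfect.

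\subsection{Acknowledgements}
Besides the use of norms and isotropy separation, as in \cite{Yan23}, we borrow several ideas from topological fixed point theory. Cyclic traces are motivic versions of the Fuller traces studied by Malkiewich--Ponto \cite{MP22}. Their realization by virtual finite dynamical systems follows Dold \cite{Dol83} and Dress--Siebeneicher \cite{DS89}. Proposition \ref{prop:character} is an analogue of the classical averaging formula for the Euler characteristic of a quotient. Equivariant quadratic Euler characteristics were used to study quotients by Pajwani--P\'al and Br\"oring \cite{PP22,Bro26}.

\section{Background}\label{section:background}
\subsection{Quadratic forms and symmetric powers}
\begin{recollection}\label{rec:GW}
Let $K$ be a field of characteristic not $2$. The $2$-localized ring $\GW(K)$ is local, and its units are the classes of odd rank. A class is determined by its rank and its Witt class \cite{Lam05}. With $h=1+\qf{-1}$ we have $qh=(\rk q)h$. The trace forms $1$ and $\qf2+\qf{2a}$ of \'etale algebras of degree at most two generate $\GW(K)$ additively, as one sees by first taking $a=2$.
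\end{recollection}

The element $\qf2-1$ is annihilated by $2$, by itself, and by $\qf{-1}-1$. It follows that $Z_{q+q'}=Z_qZ_{q'}$. The coefficient of $t^n$ in $Z_{\qf a}$ is
\[
\qf{a^n}+\tbinom n2\bigl(\qf2+\qf a-\qf1-\qf{2a}\bigr),
\]
which is the form in which the series is defined in \cite{PP23}.

\begin{theorem}[\cite{PP23}]\label{thm:PP}
If $S$ is finite \'etale over $k$, then $\zeta_S(t)=Z_{\chi_c(S)}(t)$.
\end{theorem}

\begin{recollection}\label{rec:chi}
For a variety $f\colon X\to\Spec k$, the motivic spectrum $f_!\one$ is dualizable; in positive characteristic this uses Riou's appendix to \cite{LYZ19}. The trace of its identity is $\chi_c(X)\in[\one,\one]=\GW(k)$. We need the following facts.
\begin{enumerate}
\item $\chi_c$ is a ring homomorphism on the Grothendieck ring of varieties, and $\chi_c(\A^1)=\qf{-1}$ \cite{LPS24}. It is invariant under universal homeomorphisms \cite{EK20}.
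\item If $S$ is finite \'etale, then $\chi_c(S)$ is its trace form \cite{Hoy14}.
\item If $X$ is smooth projective of odd dimension, then $\chi_c(X)$ is a multiple of $h$ \cite{LR20}.
\item In characteristic zero, $[\Sym^n\A^i]=[\A^{in}]$ in the Grothendieck ring. This is Totaro's lemma \cite[Lemma 4.4]{Got01}.
\end{enumerate}
By (1), $\zeta_X=\zeta_Y\zeta_{X\setminus Y}$ for $Y\subseteq X$ closed.
\end{recollection}

\begin{ntn}
For a finite set $I$, let $\Conf_IX\subseteq X^I$ be the open subscheme of tuples with distinct entries. Put $B_nX=(\Conf_nX)/\Sigma_n$ and
\[
U_X(t)=\sum_n\chi_c(B_nX)t^n,\qquad V_q(t)=Z_q(t)/Z_q(t^2).
\]
\end{ntn}

\begin{lemma}\label{lemma:conf}
We have $U_X(t)=\zeta_X(t)/\zeta_X(t^2)$. In particular $U_S=V_{\chi_c(S)}$ for $S$ finite \'etale.
\end{lemma}
\begin{proof}
The map $\coprod_iB_{n-2i}X\times\Sym^iX\to\Sym^nX$ given by $(D,E)\mapsto D+2E$ is bijective on geometric points. It is therefore a universal homeomorphism over each piece of a suitable stratification.
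\end{proof}

\subsection{Genuine equivariant motivic homotopy theory}
We use equivariant spectra only for finite $2$-groups $Q$, whose orders are invertible in $k$.

\begin{recollection}[\cite{Hoy17,GH23}]\label{rec:SH}
Let $\SH^Q$ be the $2$-local category of genuine motivic $Q$-spectra over $k$, and let $A(Q)$ be the endomorphism ring of its unit. A homomorphism $\rho\colon Q'\to Q$ induces a symmetric monoidal functor $\rho^*$. The functor $\infl\colon\SH\to\SH^Q$ induced by $Q\to1$ has a right adjoint $(-)^Q$.

For a smooth $Q$-variety $f\colon Y\to\Spec k$ put $C(Y)=f_!\one=\Th_Y(-T_Y)$, with Thom diagonal $\delta\colon C(Y)\to C(Y)\otimes Y_+$. The construction $C$ commutes with $\rho^*$, and it takes disjoint unions to sums and products to tensor products. A smooth invariant closed subvariety $F\subseteq Y$ gives a cofiber sequence
\begin{equation}\label{eq:localization}
C(Y\setminus F)\to C(Y)\to C(F),
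\end{equation}
natural in automorphisms of the pair.

An equivariant finite \'etale map $q\colon Y\to B$ induces maps $q^*\colon C(B)\to C(Y)$ and $q_*\colon C(Y)\to C(B)$, and a transfer $B_+\to Y_+$. These are compatible with composition and base change. Write $[q]$ for the composite $B_+\to Y_+\to\one$. Then
\begin{equation}\label{eq:projection}
q_*q^*=(\id\otimes[q])\circ\delta .
\end{equation}
When $B=\Spec k$ we write $[Y]\in A(Q)$ for $[q]$. For a subgroup $H\leq Q$, the finite \'etale scheme $Q/H$ gives transfers $\Tr_H^Q$ from $H$-equivariant maps to $Q$-equivariant maps.
\end{recollection}

\begin{recollection}[Norms, \cite{BH21,Bac22}]\label{rec:norm}
For $H\leq Q$ there is a symmetric monoidal functor $N_H^Q\colon\SH^H\to\SH^Q$ which preserves sifted colimits and extends the functor $Y\mapsto\Map_H(Q,Y)$ on smooth varieties. It takes the Thom spectrum of a virtual bundle to that of the induced virtual bundle. Thus
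\[
N_H^QC(Y)\simeq C\bigl(\Map_H(Q,Y)\bigr),
\]
naturally in automorphisms of $Y$. We also write $N_H^Q$ for the resulting map $A(H)\to A(Q)$.

The cited construction is integral. It descends to the $2$-localization because the norm of an odd integer $r>0$ is the class of the $Q$-set $\Map_H(Q,\{1,\dots,r\})$. This set has odd cardinality, so it is a unit in the $2$-local Burnside ring of the $2$-group $Q$.
\end{recollection}

\begin{theorem}[Gepner--Heller \cite{GH23}]\label{thm:GH}
Let $\mathbf EQ$ be the universal free motivic $Q$-space, a filtered colimit of smooth varieties with free action.
\begin{enumerate}
\item (Adams isomorphism.) If $Q$ acts freely on a smooth variety $Y$, the transfer $\infl(Y/Q)_+\to Y_+$ is adjoint to an equivalence $(Y/Q)_+\to(Y_+)^Q$.
\item (tom Dieck splitting.) The map $(\mathbf EQ_+)^Q\to\one^Q$ has a retraction.
\end{enumerate}
\end{theorem}

\begin{ntn}
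Fix such a retraction, and let $\epsilon_Q$ be the composite
\[
\one^Q\to(\mathbf EQ_+)^Q\simeq(\mathbf EQ/Q)_+\to\one .
\]
For $a\colon\infl M\to\one$ in $\SH^Q$, write $\epsilon_Q(a)\colon M\to\one$ for the adjoint of $a$ followed by $\epsilon_Q$. Then $\epsilon_Q(a\circ\infl\beta)=\epsilon_Q(a)\circ\beta$. In particular $\epsilon_Q\colon A(Q)\to\GW(k)$ is $\GW(k)$-linear.
\end{ntn}

\begin{lemma}\label{lemma:epsilon}
Let $Q$ act freely on a smooth variety $Y$, and let $q\colon Y\to B$ be a $Q$-invariant finite \'etale map, inducing $\bar q\colon Y/Q\to B$. Then $\epsilon_Q[q]=[\bar q]$.
\end{lemma}
\begin{proof}
For $B=Y/Q$ the claim is that $\epsilon_Q[q]$ is the projection $B_+\to\one$. This follows from naturality of the Adams isomorphism along $Y\to\mathbf EQ$. For general $B$, precompose with the transfer of $\bar q$.
\end{proof}

\begin{lemma}\label{lemma:cycles}
For a smooth variety $B$, the $\Z_{(2)}$-module $[\one,B_+]$ in $\SH$ is generated by composites $\one\to E_+\to B_+$, where $E$ is finite \'etale over $k$, the first map is the transfer, and the second comes from a morphism $E\to B$.
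\end{lemma}
\begin{proof}
Garkusha and Panin \cite[\S11]{GP21} prove that this group is generated by the classes of framed correspondences. Such a correspondence consists of an \'etale neighborhood $W$ of a finite set of closed points $F\subset\A^n$, a map $W\to\A^n$ whose zero set is $F$, and a map $W\to B$. Its class is represented by
\[
(\PP^1)^{\wedge n}\to W/(W\setminus F)\to W/(W\setminus F)\wedge W_+\to\A^n/(\A^n\setminus0)\wedge B_+ .
\]
Give $F$ its reduced structure, which is \'etale over $k$. By purity the middle map factors through $W/(W\setminus F)\wedge F_+$. So the class comes from $[\one,F_+]=\bigoplus_{x\in F}\GW(k(x))$, and this group is generated by trace forms.
\end{proof}

\section{Cyclic traces}\label{section:cyclic}
We first record some rules for computing equivariant traces. We then define cyclic traces and separate their free and non-free parts.

\subsection{Preliminaries}
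\begin{ntn}
Let $\psi$ be an equivariant automorphism of a smooth $Q$-variety $Y$ for which $C(Y)$ is dualizable. We write $\tr^Q(\psi\mid Y)\in A(Q)$ for the trace of $\psi_*$ on $C(Y)$.
\end{ntn}

\begin{recollection}\label{rec:traces}
Traces are preserved by symmetric monoidal functors, are multiplicative in tensor products, and satisfy $\tr(fg)=\tr(gf)$. They are additive for endomorphisms of cofiber sequences \cite{May01,GPS14}. They commute with $\Tr_H^Q$, since the trace is induced by a map $M^\vee\otimes M\to\one$ of $Q$-spectra. Finally, the composite of $f\otimes\id\otimes\dots\otimes\id$ with the cyclic permutation of $M^{\otimes r}$ has the same trace as $f$.
\end{recollection}

\begin{lemma}\label{lemma:components}
Suppose $Y=\coprod_{s\in J}Y_s$, and that $Q$ and $\psi$ permute the pieces through actions on the finite set $J$. Then
\[
\tr^Q(\psi\mid Y)=\sum_{s\in J^\psi/Q}\Tr_{Q_s}^Q\tr^{Q_s}(\psi\mid Y_s),
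\]
where $Q_s$ is the stabilizer of $s$.
\end{lemma}
\begin{proof}
Let $e_s$ be the $Q_s$-equivariant projector of $C(Y)$ onto $C(Y_s)$. Then $\psi_*=\sum_{s\in J/Q}\Tr_{Q_s}^Q(\psi_*e_s)$. The trace of $\psi_*e_s$ equals that of $e_s\psi_*e_s$, and this map is zero unless $\psi$ fixes $s$.
\end{proof}

The next lemma is the equivariant form of Hoyois's trace formula \cite{Hoy14}, and we follow his argument. For $F$ smooth and projective, $C(F)$ is dual to $F_+$ \cite{Hoy17}. Let $\eta_F\colon\one\to C(F)$ be dual to the projection. Let $\kappa_F\colon\one\to F_+$ be its composite with the map $C(F)\to F_+$ induced by the zero section of $T_F$.

\begin{lemma}\label{lemma:lefschetz}
Let $\psi$ be an equivariant automorphism of a smooth projective $Q$-variety $Y$. Suppose that its fixed scheme $F$ is smooth and that $d\psi-1$ is invertible on the normal bundle $\nu$ of $F$. Then
\[
\tr^Q(\psi\mid Y)=\omega\circ\kappa_F,
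\]
where $\omega\colon F_+\to\one$ is a class determined by the pair $(\nu,d\psi)$, compatibly with pullback. If $\nu=0$, then $\omega$ is the projection.
\end{lemma}
\begin{proof}
The coevaluation of the duality is $\delta\circ\eta_Y$. The evaluation collapses $Y\times Y$ onto the Thom space of the normal bundle $\nu_\Delta\cong T_Y$ of the diagonal, and then projects to $\one$. Since $\psi_*$ is dual to $\psi^{-1}_+$, its trace is the composite
\[
\one\xrightarrow{\eta_Y}\Th_Y(-T_Y)\xrightarrow{(1,\psi^{-1})}\Th_{Y\times Y}(-\mathrm{pr}_1^*T_Y)\to\Th_Y(\nu_\Delta-T_Y)\simeq Y_+\to\one .
\]
The scheme-theoretic preimage of the diagonal under $(1,\psi^{-1})$ is $F$. By naturality of purity, the composite equals
\[
\one\to\Th_F(\nu-T_Y|_F)\to\Th_F(T_Y|_F-T_Y|_F)\simeq F_+\to\one .
\]
The first map is $\eta_F$, and the second is induced by $d\psi^{-1}-1\colon\nu\to T_Y|_F$. The hypothesis gives an invariant splitting $T_Y|_F=T_F\oplus\nu$. With respect to this splitting, the second map is the zero section of $T_F$ tensored with the automorphism $d\psi^{-1}-1$ of the Thom sphere of $\nu$. This sphere is invertible over $F$, so the automorphism is multiplication by a class $\omega$ as claimed.
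\end{proof}

In particular, $\tr^Q(\psi\mid S)=[S^\psi]$ when $S$ is finite \'etale.

\subsection{Definition and properties}
A \emph{pair} $(X,\varphi)$ is a smooth variety together with an automorphism. We let $\varphi$ act diagonally on powers of $X$, and we omit it from the notation when it is the identity.

\begin{lemma}\label{lemma:dualizable}
For every finite $Q$-set $I$, the objects $C(X^I)$ and $C(\Conf_IX)$ of $\SH^Q$ are dualizable.
\end{lemma}
\begin{proof}
The first is a tensor product of norms of inflations of the dualizable object $C(X)$. For the second, stratify $X^I$ by the number $r$ of distinct coordinates. The strata are the smooth varieties
\begin{equation}\label{eq:strata}
\coprod_{\pi}\Conf_{I/\pi}X,
\end{equation}
where $\pi$ runs through the partitions of $I$ into $r$ blocks. Induction from a subgroup preserves dualizable objects. The claim now follows from \eqref{eq:localization} by induction on $|I|$.
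\end{proof}

\begin{defn}
Let $C_m$ be the cyclic group of order $m$ with generator $\sigma$, and let $D_m$ be its Sylow $2$-subgroup. Let $C_m$ act on $X^m$ by shifting coordinates. The \emph{$m$-th cyclic trace} of a pair is
\[
\theta_m(X,\varphi)=\tr^{D_m}(\sigma\varphi\mid X^m)\in A(D_m).
\]
\end{defn}

\begin{prop}\label{prop:theta}
Cyclic traces have the following properties.
\begin{enumerate}
\item $\theta_m$ takes disjoint unions of pairs to sums.
\item If $S$ is finite \'etale, then $\theta_m(S,\varphi)=[S^{\varphi^m}]$, where $\sigma$ acts on $S^{\varphi^m}$ by $\varphi^{-1}$.
\item The restriction of $\theta_{mr}(X)$ along the inclusion $D_m\to D_{mr}$ induced by $\sigma\mapsto\sigma^r$ is $\theta_m(X)$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), apply Lemma \ref{lemma:components} to the decomposition of $(X_1\amalg X_2)^m$ indexed by $\{1,2\}^m$. Only the two constant words are fixed by $\sigma$. For (2), projection to one coordinate identifies the fixed scheme of $\sigma\varphi$ on $S^m$ with $S^{\varphi^m}$.

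For (3), write $X^{mr}=(X^m)^r$ as a $C_m$-variety. The generator of $C_{mr}$ acts by applying the generator of $C_m$ to one factor and then permuting the $r$ factors cyclically. Now use the last assertion of Recollection \ref{rec:traces} in $\SH^{D_m}$.
\end{proof}

\begin{defn}\label{defn:b}
For a smooth variety $X$ put $y_0(X)=\theta_1(X)=\chi_c(X)$, and for $j\geq1$ put
\[
y_j(X)=\theta_{2^j}(X)-\pi^*\theta_{2^{j-1}}(X)\in A(C_{2^j}),
\]
where $\pi\colon C_{2^j}\to C_{2^{j-1}}$ sends $\sigma$ to $\sigma$. Define $b_j(X)=\epsilon_{C_{2^j}}(y_j(X))\in\GW(k)$.
\end{defn}

\begin{prop}[Isotropy separation]\label{prop:isotropy}
Let $X$ be smooth.
\begin{enumerate}
\item There are $n_i\in\Z_{(2)}$ and finite \'etale schemes $S_i$ with free $C_{2^j}$-action such that $y_j(X)=\sum n_i[S_i]$. For any such expression, $b_j(X)=\sum n_i\chi_c(S_i/C_{2^j})$.
\item For $j\geq1$, the restriction of $y_{j+1}(X)$ to $C_{2^j}$ is $y_j(X)$. The restriction of $y_1(X)$ to the trivial group is zero.
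\end{enumerate}
\end{prop}
\begin{proof}
For $j=0$, part (1) is Recollection \ref{rec:GW}. Let $j\geq1$ and $Q=C_{2^j}$. The non-free locus of $X^{2^j}$ is the fixed locus of the subgroup of order two. This is $X^{2^{j-1}}$, with $Q$ acting through $\pi$. Let $Y$ be its complement. By additivity, $y_j(X)=\tr^Q(\sigma\mid Y)$.

This trace factors through $Y_+\to\one$: a lift is given by the trace over $C(Y)$ of the map $\delta\sigma_*\colon C(Y)\to C(Y)\otimes Y_+$. By the Adams isomorphism, the lift is the inflation of a map $\beta\colon\one\to(Y/Q)_+$ followed by the transfer. By Lemma \ref{lemma:cycles}, $\beta$ is a linear combination of classes of maps $E_i\to Y/Q$ with $E_i$ finite \'etale. Base change for transfers gives the desired expression, with $S_i=E_i\times_{Y/Q}Y$. The formula for $b_j(X)$ is Lemma \ref{lemma:epsilon}.

Part (2) follows from Proposition \ref{prop:theta}(3), because the projections $\pi$ commute with the inclusions $\sigma\mapsto\sigma^2$.
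\end{proof}

\section{Comparing symmetric powers and cyclic traces}\label{section:comparison}
We show that a pair can be replaced by any other pair with the same cyclic traces. We then construct a replacement of dimension zero, where Theorem \ref{thm:PP} applies.

\subsection{A comparison theorem}\label{subsection:comparison}
Let $G$ be any finite group; its order may be divisible by the characteristic. By Dress \cite{Dre69}, the $2$-local Burnside ring of $G$ contains an idempotent whose mark at a subgroup is $1$ if the subgroup is a $2$-group and $0$ otherwise. It has the form
\[
e_G=\sum_Qc_Q[G/Q],\qquad c_Q\in\Z_{(2)},
\]
where $Q$ runs through representatives of the conjugacy classes of $2$-subgroups.

\begin{prop}\label{prop:character}
Let $G$ act freely on a smooth variety $Y$, and let $\varphi$ be an equivariant automorphism. Suppose that $C(Y)$ is dualizable in $\SH^Q$ for every $2$-subgroup $Q$. Then
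\[
\tr(\varphi\mid Y/G)=\sum_Qc_Q\,\epsilon_Q\Bigl(\sum_{x}\Tr_{Q_x}^Q\tr^{Q_x}(x\varphi\mid Y)\Bigr).
\]
Here $x$ runs through representatives of the orbits of $Q$ acting on $G$ by conjugation, and $Q_x$ is the centralizer of $x$ in $Q$.
\end{prop}
\begin{proof}
Put $B=Y/G$. Fix $Q$, and regard $q\colon Y\to B$ as a map of $Q$-varieties with trivial action on the target. We have $Y\times_BY\cong G\times Y$, where $Q$ acts on $G$ by conjugation and the two projections are $(x,y)\mapsto y$ and $(x,y)\mapsto xy$. Base change therefore gives
\[
q^*q_*=\sum_x\Tr_{Q_x}^Q(x_*).
\]
So the expression in parentheses is the trace of $q^*q_*\varphi_*$ on $C(Y)$. By cyclicity it is the trace of $q_*q^*\varphi_*$ on $\infl C(B)$.

Let $\tau\colon\one\to B_+$ be the trace over $C(B)$ of $\delta\varphi_*$, formed in $\SH$. By \eqref{eq:projection}, the expression in parentheses is $[q]\circ\infl\tau$. By Lemma \ref{lemma:epsilon}, its image under $\epsilon_Q$ is $[q_Q]\circ\tau$, where $q_Q\colon Y/Q\to B$ is the quotient map. On the other hand, $\tr(\varphi\mid B)$ is the composite of $\tau$ with the projection $B_+\to\one$.

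By Lemma \ref{lemma:cycles}, it now suffices to show that $\sum c_Q[q_Q]$ restricts to $1\in\GW(K)$ along every $\Spec K\to B$ with $K/k$ finite. Let $P$ be the corresponding $G$-torsor over $K$. Sending a $G$-set $J$ to the trace form of $P\times_GJ$ defines a ring homomorphism from the Burnside ring to $\GW(K)$. The class in question is the image of $e_G$. It is an idempotent of rank one in a local ring, so it equals $1$.
\end{proof}

\begin{rmk}
The terms with $x\neq1$ can be nonzero although the action is free. For example, translation on $\A^1$ has trace $\qf{-1}$.
\end{rmk}

For a pair put $U_{X,\varphi}(t)=\sum_n\tr(\varphi\mid B_nX)t^n$. This series is multiplicative in disjoint unions of pairs.

\begin{theorem}\label{thm:comparison}
If two pairs satisfy $\theta_m(X,\varphi)=\theta_m(X',\varphi')$ for all $m\leq n$, then
\[
U_{X,\varphi}(t)\equiv U_{X',\varphi'}(t)\pmod{t^{n+1}}.
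\]
\end{theorem}
\begin{proof}
Consider triples $(I,Q,x)$, where $Q$ is a finite $2$-group, $I$ is a $Q$-set with at most $n$ elements, and $x$ is a $Q$-equivariant permutation of $I$. We do not require the action of $Q$ to be faithful.

We first compute the trace of $x\varphi$ on $X^I$. The group $Q$ permutes the cycles of $x$. Let $c$ be a cycle, and identify the group of permutations of $c$ generated by $x$ with $C_{|c|}$. The stabilizer $Q_c$ commutes with this simply transitive abelian group, so it acts on $c$ through a homomorphism $\rho_c\colon Q_c\to D_{|c|}$. Choose one cycle from each $Q$-orbit. Then $X^I=\prod_c\Map_{Q_c}(Q,X^c)$, compatibly with $x\varphi$. Since norms are symmetric monoidal,
\[
\tr^Q(x\varphi\mid X^I)=\prod_cN_{Q_c}^Q\bigl(\rho_c^*\theta_{|c|}(X,\varphi)\bigr).
\]
Hence these traces agree for the two pairs.

Next apply additivity and Lemma \ref{lemma:components} to the strata \eqref{eq:strata}. We obtain
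\[
\tr^Q(x\varphi\mid X^I)=\sum_\pi\Tr_{Q_\pi}^Q\tr^{Q_\pi}(x\varphi\mid\Conf_{I/\pi}X),
\]
where $\pi$ runs through the $Q$-orbits of $x$-invariant partitions. The discrete partition contributes $\tr^Q(x\varphi\mid\Conf_IX)$. Every other term comes from a triple with a smaller set. By induction on $|I|$, the traces $\tr^Q(x\varphi\mid\Conf_IX)$ agree for the two pairs.

Finally, apply Proposition \ref{prop:character} to the action of $\Sigma_i$ on $\Conf_i$ for each $i\leq n$.
\end{proof}

\subsection{A finite \'etale model}\label{subsection:model}
\begin{lemma}\label{lemma:finite}
Let $S$ be a finite \'etale scheme with free $C_m$-action, and put $\varphi=\sigma^{-1}$. Then $U_{S,\varphi}(t)=V_{\chi_c(S/C_m)}(t^m)$.
\end{lemma}
\begin{proof}
The trace of $\varphi$ on $B_nS$ is the trace form of its fixed scheme. A subset of $S(\bar k)$ is fixed exactly when it is a union of orbits. So the fixed scheme is $B_{n/m}(S/C_m)$ if $m$ divides $n$, and is empty otherwise. Apply Lemma \ref{lemma:conf}.
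\end{proof}

\begin{theorem}\label{thm:product}
For every smooth variety $X$ we have $\zeta_X(t)=\prod_{j\geq0}Z_{b_j(X)}(t^{2^j})$.
\end{theorem}
\begin{proof}
We drop $X$ from the notation $\theta_m$, $y_j$, $b_j$. For $e\mid m$ let $\pi_{m,e}\colon D_m\to D_e$ be induced by $\sigma\mapsto\sigma$. Define
\[
P_m=\sum_{e\mid m}\mu(m/e)\,\pi_{m,e}^*\theta_e\in A(D_m).
\]
M\"obius inversion gives
\begin{equation}\label{eq:mobius}
\theta_m=\sum_{e\mid m}\pi_{m,e}^*P_e .
\end{equation}

Write $m=2^jr$ with $r$ odd. For $s\mid r$ let $\iota_s\colon C_{2^j}\to D_{2^js}$ be the isomorphism $\sigma\mapsto\sigma^s$. Then $\alpha_s=\iota_s^{-1}\pi_{m,2^js}$ is an isomorphism $D_m\to C_{2^j}$. Group the terms of $P_m$ according to the odd part $s$ of $e$. Proposition \ref{prop:theta}(3) gives
\[
P_m=\sum_{s\mid r}\mu(r/s)\,\alpha_s^*y_j .
\]
Changing an action by a group isomorphism does not change the quotient. By Proposition \ref{prop:isotropy}(1), we can therefore write $P_m=\sum_in_i[S_i]$, with $S_i$ finite \'etale free $D_m$-schemes, in such a way that
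\begin{equation}\label{eq:quotients}
\sum_in_i\chi_c(S_i/D_m)=\sum_{s\mid r}\mu(r/s)b_j=
\begin{cases}b_j&\text{if }r=1,\\0&\text{if }r>1.\end{cases}
\end{equation}

Consider the formal $\Z_{(2)}$-linear combination of pairs
\[
M_m=\sum_i\frac{n_i}{r}\,\bigl(C_m\times_{D_m}S_i,\ \sigma^{-1}\bigr).
\]
The group $C_m$ acts freely on $C_m\times_{D_m}S_i$ with quotient $S_i/D_m$. As a $D_m$-scheme it is the disjoint union of $r$ copies of $S_i$. By Proposition \ref{prop:theta}(2), extended linearly, $\theta_{m'}(M_m)$ is $\pi_{m',m}^*P_m$ if $m\mid m'$ and is zero otherwise.

Fix $n$ and put $M=\sum_{m\leq n}M_m$. By \eqref{eq:mobius}, $\theta_m(M)=\theta_m(X)$ for all $m\leq n$. Choose an odd integer $N>0$ which clears all denominators, and write $NM=M^+-M^-$ with $M^+$ and $M^-$ actual pairs. By Proposition \ref{prop:theta}(1), the pairs $X^{\amalg N}\amalg M^-$ and $M^+$ have the same cyclic traces for $m\leq n$. Theorem \ref{thm:comparison}, Lemma \ref{lemma:finite} and \eqref{eq:quotients} now give
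\[
U_X(t)^N\equiv U_{M^+}(t)/U_{M^-}(t)=\prod_{2^j\leq n}V_{b_j}(t^{2^j})^N\pmod{t^{n+1}} .
\]
Over a $\Z_{(2)}$-algebra, a truncated series with constant term $1$ has a unique $N$-th root with constant term $1$. Since $n$ was arbitrary, $U_X(t)=\prod_jV_{b_j}(t^{2^j})$. The theorem follows because $\zeta_X(t)=\prod_{i\geq0}U_X(t^{2^i})$ and $Z_q(t)=\prod_{i\geq0}V_q(t^{2^i})$.
\end{proof}

\subsection{Proof of main theorem}\label{subsection:proof}
\begin{theorem}\label{thm:main}
For every quasi-projective variety $X$ over a field of characteristic different from $2$,
\[
\sum_{n\geq0}\chi_c(\Sym^nX)t^n=Z_{\chi_c(X)}(t).
\]
\end{theorem}
\begin{proof}
As noted in our conventions, we may assume that $k$ is infinite and perfect. Both sides define homomorphisms from the Grothendieck group of varieties to $1+t\,\GW(k)[[t]]$. This group is generated by smooth varieties. In characteristic zero it is generated by smooth connected projective varieties, by Hironaka's theorem. For these generators $b_j$ vanishes when $j\geq1$, by Proposition \ref{prop:charp} or Proposition \ref{prop:char0} below. Since $b_0=\chi_c$, the result follows from Theorem \ref{thm:product}.
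\end{proof}

\begin{lemma}\label{lemma:traceform}
Suppose that $k$ has characteristic $p>2$, and let $2^l\geq p+1$. Let $S$ be a finite \'etale scheme with free $C_{2^{j+l}}$-action. Then $\chi_c(S)$ and $\qf{2^j}\chi_c(S/C_{2^j})$ have the same Witt class.
\end{lemma}
\begin{proof}
The generator $\sigma$ acts on $\mathcal O(S)$ as a semisimple isometry of the trace form. The invariants of $\sigma^{2^l}$ are $\mathcal O(S/C_{2^j})$, and the form restricts there to $2^j$ times the trace form. We must show that the orthogonal complement $W$ is hyperbolic. The eigenvalues of $\sigma$ on $W$ lie in the set $\Lambda$ of roots of unity of order $2^i$ with $l<i\leq j+l$.

No element of $\Lambda$ is conjugate over $\mathbb F_p$ to its inverse. Indeed, suppose $p^a\equiv-1\pmod{2^i}$. Reducing modulo $4$ shows that $a$ is odd. Then $(p^a+1)/(p+1)$ is odd, so $2^i$ divides $p+1$. This contradicts $i>l$.

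Thus $\Lambda=\Lambda^+\amalg\Lambda^-$, where both subsets are stable under Frobenius and inversion exchanges them. The corresponding decomposition $W=W^+\oplus W^-$ is defined over $k$. Eigenvectors with eigenvalues $\lambda$ and $\lambda'$ are orthogonal unless $\lambda\lambda'=1$. So $W^+$ and $W^-$ are totally isotropic, and $W$ is hyperbolic.
\end{proof}

\begin{prop}\label{prop:charp}
If $k$ has characteristic $p>2$ and $X$ is smooth, then $b_j(X)=0$ for all $j\geq1$.
\end{prop}
\begin{proof}
Choose $l$ as in Lemma \ref{lemma:traceform}, and write $y_{j+l}(X)=\sum n_i[S_i]$ as in Proposition \ref{prop:isotropy}(1). Restrict this class to $C_{2^j}$ and to the trivial group. Proposition \ref{prop:isotropy} gives
\[
b_j(X)=\sum n_i\chi_c(S_i/C_{2^j}),\qquad 0=\sum n_i\chi_c(S_i).
\]
Comparing ranks shows that $b_j(X)$ has rank zero. By Lemma \ref{lemma:traceform} its Witt class is zero as well.
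\end{proof}

\begin{prop}\label{prop:char0}
If $k$ has characteristic zero and $X$ is smooth and projective of pure dimension $d$, then $b_j(X)=0$ for all $j\geq1$.
\end{prop}
\begin{proof}
Let $m$ be a power of $2$, and let $\bar\rho$ be the reduced regular representation of $C_m$. The fixed scheme of $\sigma$ on $X^m$ is $X$, with trivial action and normal bundle $T_X\otimes\bar\rho$. The operator $\sigma-1$ is invertible on $\bar\rho$. Lemma \ref{lemma:lefschetz} gives $\theta_m(X)=\omega\circ\infl\kappa_X$.

By Lemma \ref{lemma:cycles}, write $\kappa_X=\sum n_i(\one\to(E_i)_+\to X_+)$ with $E_i$ finite \'etale. Lemma \ref{lemma:lefschetz} for the identity of $X$ shows that $\sum n_i[E_i]=\chi_c(X)$. The pullback of $T_X$ to $E_i$ is trivial. Hence the pullback of $\omega$ to $E_i$ comes from the class $u_{m,d}\in A(C_m)$ attached to the pair $(\bar\rho^{\oplus d},\sigma)$ over $\Spec k$. It follows that $\theta_m(X)=u_{m,d}\chi_c(X)$. By linearity of $\epsilon_{C_{2^j}}$,
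\[
b_j(X)=c_{j,d}\,\chi_c(X)
\]
for a class $c_{j,d}\in\GW(k)$ which does not depend on $X$.

We test this identity on projective space. By Recollection \ref{rec:chi}(4),
\[
\zeta_{\PP^d}(t)=\prod_{i=0}^d(1-\qf{-1}^it)^{-1}=Z_{\chi_c(\PP^d)}(t).
\]
Theorem \ref{thm:product} then gives $\prod_{j\geq1}Z_{b_j(\PP^d)}(t^{2^j})=1$. Since $Z_q(t)=1+qt+\cdots$, we conclude by induction on $j$ that $b_j(\PP^d)=0$. Thus $c_{j,d}\,\chi_c(\PP^d)=0$.

If $d$ is even, then $\chi_c(\PP^d)$ has odd rank and is a unit, so $c_{j,d}=0$. If $d$ is odd, we still obtain $\rk c_{j,d}=0$, and hence $c_{j,d}h=0$. In that case $\chi_c(X)$ is a multiple of $h$ by Recollection \ref{rec:chi}(3), so again $b_j(X)=0$.
\end{proof}

\section{Applications \& examples}\label{section:applications}
In this section $k$ is any field of characteristic different from $2$.

\subsection{Power structures}
A power structure on a ring defines $F(t)^q$ for every ring element $q$ and every series $F$ with constant term $1$ \cite{GLM06}. On the Grothendieck ring of varieties it is determined by $(1-t)^{-[X]}=\sum[\Sym^nX]t^n$; in positive characteristic we take this ring modulo universal homeomorphisms. The power structure of Pajwani--P\'al on $\GW(k)$ is determined by $(1-t)^{-q}=Z_q(t)$.

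\begin{cor}\label{cor:power}
The homomorphism $\chi_c$ respects these power structures. In particular, its kernel is closed under $\Sym^n$ for all $n\geq1$. For every variety $X$, the series $\zeta_X(t)$ is a rational function.
\end{cor}
\begin{proof}
A ring homomorphism respects power structures as soon as it respects the series $(1-t)^{-q}$ \cite{GLM06}, and this is Theorem \ref{thm:main}. Rationality is visible in \eqref{eq:Z}.
\end{proof}

\begin{ex}
Let $X$ be smooth and projective of odd dimension, with $\chi_c(X)=mh$. The second factor of \eqref{eq:Z} is then $1$, so
\[
\zeta_X(t)=(1-t)^{-m}(1-\qf{-1}t)^{-m}.
\]
For a geometrically connected curve of genus $g$ we have $m=1-g$, which is the case treated in \cite{BV24}.
\end{ex}

\subsection{Hilbert schemes of surfaces}
\begin{cor}\label{cor:gottsche}
Let $k$ have characteristic zero, and let $S$ be a smooth surface over $k$. Then
\[
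\sum_{n\geq0}\chi_c(\Hilb^nS)\,t^n=\prod_{m\geq1}Z_{\qf{-1}^{m-1}\chi_c(S)}(t^m).
\]
\end{cor}
\begin{proof}
G\"ottsche's formula in the Grothendieck ring of varieties (\cite{Got01,GLM06}; see \cite{PP22} for non-closed fields) states that
\[
\sum_n[\Hilb^nS]t^n=\prod_{m\geq1}\sum_n[\Sym^n(S\times\A^{m-1})]t^{mn}.
\]
Apply $\chi_c$ and Theorem \ref{thm:main}.
\end{proof}

\begin{ex}
With $q=\chi_c(S)$, the coefficient of $t^2$ is
\[
\chi_c(\Hilb^2S)=\lambda^2q+(\rk q)\qf2+\qf{-2}q .
\]
For $S$ projective, the last term is the contribution of the exceptional divisor, whose normal bundle has degree $-2$ on each fiber over $S$.
\end{ex}

\end{document}
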